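\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Classification of the Exceptional Triples, Defining Binary Cyclic Codes that Correct Three Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a triple $0<a<b<c$ of odd integers exceptional if, for infinitely many $n$, the binary cyclic code of length $2^n-1$ with zeros $\omega^a,\omega^b,\omega^c$ corrects three errors. We determine all exceptional triples. Up to a common factor they are $(1,Q+1,Q^2+1)$, $(1,Q+1,Q^3+1)$ and $(Q+1,Q^3+1,Q^5+1)$, where $Q$ is a power of $2$, and the sporadic triple $(1,3,13)$. We also classify the exceptional pairs $(a,b)$ for two errors, which Hernando and McGuire did for $a=1$.

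\medskip\noindent\emph{Key words:} Cyclic code, absolutely irreducible component, Hodge index theorem, hyperoval.
\end{abstract}

\section{Introduction}

Each of the triples
\[
(1,3,5),\ (1,3,9),\ (1,3,11),\ (1,3,13),\ (1,5,17),\ (1,5,65),\ (1,9,65),\ (1,13,205),\ \ldots
\]
gives the zeros of a triple-error-correcting cyclic code in infinitely many lengths. The first gives the BCH code. All but one belong to three infinite families that go back to Kasami's work \cite{Kas} of 1971. The remaining one, $(1,3,13)$, was established by Zeng, Shan and Hu \cite{ZSH} forty years later. In this article we prove that there are no others.

\subsection{Codes with Three Zeros}

Let $\omega$ be a primitive element of $\F_{2^n}$, and let $\mathcal C_n(a,b,c)$ be the binary cyclic code of length $2^n-1$ with zeros $\omega^a,\omega^b,\omega^c$. Doubling an exponent does not change the code, so we take $0<a<b<c$ odd. The triple is \textbf{exceptional} if $\mathcal C_n(a,b,c)$ has minimum distance at least $7$ for infinitely many $n$.

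The problem of finding the triples that can replace $(1,3,5)$ has been studied in \cite{Kas,Chang,BH,HS,ZSH}. These papers construct examples or examine special shapes of triple. We know of no earlier classification.

\begin{theorem}\label{main}
A triple is exceptional if and only if it is a multiple of one of the following, where $Q=2^k$ and $k\ge1$:
\begin{enumerate}
\item[(A)] $(1,\ Q+1,\ Q^2+1)$,
\item[(B)] $(1,\ Q+1,\ Q^3+1)$,
\item[(C)] $(1,\ Q^2-Q+1,\ Q^4-Q^3+Q^2-Q+1)$,
\item[(D)] $(1,3,13)$.
\end{enumerate}
\end{theorem}

Thus every other triple gives a nonzero codeword of weight at most $6$ as soon as $n$ is large. The exponents are fixed and positive throughout. Exponents that vary with $n$, as in \cite{Chang}, are not covered.

\subsection{Codes with Two Zeros}

In the same way, a pair $0<a<b$ of odd integers is exceptional if the code with zeros $\omega^a,\omega^b$ has minimum distance at least $5$ for infinitely many $n$. Hernando and McGuire \cite{HM}, completing work of Janwa, McGuire and Wilson \cite{JMW} and Jedlicka \cite{Jed}, showed that $(1,b)$ is exceptional only when $b$ is a Gold number $Q+1$ or a Kasami--Welch number $Q^2-Q+1$. We need the case of general $a$, and we prove it on the way.

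\begin{theorem}\label{pairs}
A pair $(a,b)$ is exceptional if and only if $b/a$ is a Gold or Kasami--Welch number.
\end{theorem}

\subsection{Summary of Paper}

The idea we take from \cite{HM}, which originates in \cite{JMW}, is the following. If no component of a curve is rational, then each component has a conjugate of the same degree. Bezout's theorem then demands more intersections than the singular points can supply. With three zeros the curve becomes a surface in $\PP^5$. We apply the idea to three curves derived from this surface, with the Hodge index theorem in place of Bezout's theorem.

Section 2 translates the problem into geometry and treats the known families. Section 3 contains the intersection inequality and the local calculations. In Section 4 we prove Theorem \ref{pairs} and settle the triples $(1,2^i+1,2^j+1)$. Section 5 shows that the list in Theorem \ref{main} is complete, and Section 6 deals with $(1,3,13)$.

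\section{Background}

Varieties and their components are taken over $\overline{\F}_2$. We write $p_e=\sum x_i^e$, the number of variables being clear from the context.

\subsection{Codewords and Components}

Let $X\subset\PP^5$ be defined by $p_a=p_b=p_c=0$. It contains the $15$ planes on which the six coordinates are equal in pairs. A point or component of $X$ is \emph{trivial} if it lies in one of these planes.

The code $\mathcal C_n(a,b,c)$ has a nonzero word of weight at most $6$ exactly when $X$ has a nontrivial point over $\F_{2^n}$. In one direction, pad the support of the word with zeros. In the other, keep the nonzero coordinates that occur an odd number of times.

\begin{prop}\label{weil}
Suppose that $n$ is large in terms of $a,b,c$, and that $\mathcal C_n(a,b,c)$ has minimum distance at least $7$. Then no nontrivial component of $X$ is defined over $\F=\F_{2^n}$, and $X$ has no nontrivial smooth point over $\F((t))$.
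\end{prop}

\begin{proof}
By the Lang--Weil bound \cite{LW}, such a component would have nontrivial $\F$-points. A smooth point over $\F((t))$ lies on only one component, and the Frobenius map of $\F$ must fix that component.
\end{proof}

Let $h=\gcd(a,b,c)$. If $h$ is not coprime to $2^n-1$, the code has a word of weight $2$. Otherwise it is equivalent to $\mathcal C_n(a/h,b/h,c/h)$, and this is the case for all large primes $n$. We shall see that each of (A)--(D) works for all large primes $n$. So it suffices to prove Theorem \ref{main} when $h=1$. The same remark applies to Theorem \ref{pairs}.

\subsection{The Three Families}

The next result is known; see \cite{Kas,BH}. We include the standard rank argument.

\begin{prop}\label{families}
Let $\gcd(k,n)=1$, and in cases (B) and (C) let $n$ be odd. Then the codes (A), (B), (C) have no nonzero word of weight at most $6$.
\end{prop}

\begin{proof}
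In case (C) multiply the exponents by $Q+1$, which is coprime to $2^n-1$. The support $\{x_i\}$ of such a word then satisfies $p_{Q^j+1}=0$ for $\pm j$ in $\{0,1,2\}$, $\{0,1,3\}$ or $\{1,3,5\}$ respectively. Consider the linear map
\[
L(t)=\sum_i x_i\Tr(x_it)=\sum_{j \bmod n}p_{Q^j+1}\,t^{Q^j}.
\]
It is nonzero, because the dual of the second order Reed--Muller code has minimum distance $8$. Its rank is at most $6$. In cases (A) and (B) the $x_i$ sum to zero and $\Tr(sL(t))$ is alternating, so the rank is at most $4$.

Suppose a nonzero linearized polynomial, written in powers of a generator of the Galois group, has $\nu$ cyclically consecutive zero coefficients. Then its rank exceeds $\nu$. In case (A) the generator $t^Q$ gives $\nu=5$. In cases (B) and (C) the generator $t^{Q^2}$ gives $\nu=4$ and $\nu=6$. Each is a contradiction.
\end{proof}

\subsection{Results Quoted}

We use three published theorems on plane curves.

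\begin{theorem}[\cite{JMW,Jed,HM}]\label{HMthm}
If $b\ge3$ is odd and is not a Gold or Kasami--Welch number, then
\[
\frac{x^b+y^b+z^b+(x+y+z)^b}{(x+y)(x+z)(y+z)}
\]
has an absolutely irreducible factor over $\F_2$.
\end{theorem}

\begin{theorem}[\cite{HM2}; see also \cite{Zieve}]\label{SB}
Let $d\ge2$. If $\{(1:x:x^d)\}\cup\{(0:1:0),(0:0:1)\}$ is a hyperoval over infinitely many fields $\F_{2^n}$, then $d=6$ or $d$ is a power of $2$.
\end{theorem}

\begin{theorem}[\cite{Borges}]\label{Bor}
Let $r$ be a prime power, and let $1\le u<v$ be coprime with $v\ge3$. For $\xi=(\xi_1,\xi_2,\xi_3)$, the polynomial $\det(\xi,\xi^{r^u},\xi^{r^v})/\det(\xi,\xi^r,\xi^{r^2})$ is absolutely irreducible.
\end{theorem}

Here and below, powers of a vector are taken coordinatewise. The table shows how the present results relate to earlier ones, for zero sets with no common factor.

\begin{center}
\begin{tabular}{|l|c|c|}
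\hline
Zeros & Exceptional & Source\\
\hline\hline
$(1,b)$, $b$ Gold or Kasami--Welch & Yes & classical, see \cite{HM}\\
other pairs $(1,b)$ & No & \cite{JMW,Jed,HM}\\
$(a,b)$ with $a>1$ & No & Section 4\\
\hline
(A), (B), (C) & Yes & \cite{Kas,BH}\\
$(1,3,13)$ & Yes & \cite{ZSH}\\
all other triples & No & Sections 4 and 5\\
\hline
\end{tabular}
\end{center}

The same exponents occur among the families of exponential sums with finite monodromy studied by Katz and Tiep \cite{KT}. We make no use of that theory.

\section{Singularities and Bezout's Theorem}

\subsection{Bezout's Theorem on a Surface}

Let $Y$ be a smooth surface in projective space. Let $C=C_1+\cdots+C_r$ be a sum of curves on $Y$, no two with a common component. Put
\[
\iota(C)=\sum_{i\ne j}C_i\cdot C_j=\sum_P\iota_P,\qquad \iota_P=\sum_{i\neq j}I_P(C_i,C_j).
\]

\begin{lemma}\label{bezout}
If a permutation $\pi$ of the $C_i$ preserves degrees and has no fixed point, then $C^2\le2\iota(C)$.
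\end{lemma}

\begin{proof}
The divisor $C_i-C_{\pi i}$ has degree $0$, so its square is at most $0$ by the Hodge index theorem \cite[V.1.9]{Har}. Summing over $i$ gives $\sum C_i^2\le\sum C_i\cdot C_{\pi i}\le\iota(C)$. Finally, $C^2=\sum C_i^2+\iota(C)$.
\end{proof}

By adjunction, a line has self-intersection $2-a$ on a smooth surface of degree $a$ in $\PP^3$. It has self-intersection $3-a-b$ on a smooth complete intersection of type $(a,b)$ in $\PP^4$.

\subsection{Local Estimates}

We have $\iota_P=0$ if $C$ has one branch at $P$, and $\iota_P\le m(m-1)$ at an ordinary $m$-fold point. If $\Phi$ is a local equation of $C$ and $\partial$ is a derivation, the product rule gives
\begin{equation}\label{polar}
\iota_P\le I_P(\Phi,\partial\Phi).
\end{equation}

\begin{lemma}\label{nondeg}
Let $q\ge 2$ be a power of $2$, and let $w_1,\ldots,w_m$ be nonzero with sum $0$. On the space $u_m=\sum w_iu_i=0$, the differential of $G=\sum w_iu_i^{q+1}$ vanishes only at the origin.
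\end{lemma}

\begin{proof}
Where it vanishes, $u_1,\ldots,u_{m-1}$ have a common value $u$. Then $0=\sum w_iu_i=w_mu$.
\end{proof}

For $m=4$ it follows that $G$ is a squarefree binary form, as observed in \cite{JMW}. Moreover, the $q$-th power of any linear form is a directional derivative of $G$.

\subsection{Singularities on the Trivial Planes}\label{planes}

Let $q$ be the largest power of $2$ with $a\equiv b\equiv c\pmod q$. In some order the exponents are
\[
\alpha,\quad \alpha+qA,\quad \alpha+qB,\qquad A\text{ odd},\ B\text{ even}.
\]
Put $g=\gcd(A,B)$ and $N=\alpha+qA-q\alpha$. Both are odd. For nonzero $x_1,x_2,x_3$ let $v_1=x_2^B+x_3^B$, define $v_2,v_3$ cyclically, and set
\[
\Delta=\det(1,x^A,x^B)=\sum v_jx_j^A,\qquad \gamma=\sum v_j^{q^2}x_j^N .
\]
Let $S$ be the curve $\Delta=0$ in the part of $\PP^2$ where all $x_j$ and $v_j$ are nonzero. If $\Delta=v_1=0$, then either $x_2^g=x_3^g$ or all $v_j$ vanish. So $S$ contains all but finitely many of the zeros of $\Delta$ at which the $x_j^g$ are distinct. Since the $v_j$ are squares and $A$ is odd,
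\begin{equation}\label{dD}
d\Delta=\sum v_jx_j^A\,\frac{dx_j}{x_j},
\end{equation}
which is nonzero at every point of $S$.

\begin{lemma}\label{branch}
If $x\in S$ and $\gamma(x)\ne0$, then exactly one nontrivial component of $X$ passes through $(x_1,x_1,x_2,x_2,x_3,x_3)$.
\end{lemma}

\begin{proof}
Write the six coordinates as $x_j$ and $x_j(1+x_j^{-\alpha}w_j)^{1/\alpha}$. For $e=\alpha+qE$ with $E\in\{0,A,B\}$ we get
\[
p_e=\sum_j x_j^{qE}w_j+E\sum_j x_j^{e-q\alpha}w_j^q+O(w^{q+1}).
\]
The two equations with $E$ even are solved by $w_j=\tau v_j^q+O(\tau^{q+1})$, where $\tau$ is a parameter. The third becomes
\[
\tau\bigl(\Delta^q+\gamma\tau^{q-1}+O(\tau^q)\bigr)=0 .
\]
The factor $\tau$ gives the only trivial plane through the point. The other factor is analytically irreducible, because $\Delta$ and $\tau$ are part of a coordinate system and $\gcd(q,q-1)=1$.
\end{proof}

Call the triple \emph{quadratic} if some multiple of it has all its entries in $\{1\}\cup\{2^i+1:i\ge1\}$.

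\begin{lemma}\label{toric}
Suppose that $\gamma$ vanishes on a component $\Sigma$ of $S$. Then the triple is quadratic. Moreover, the smooth projective model of $\Sigma$ carries functions $r_1,r_2$ with
\[
r_1+r_2=1,\qquad \dv r_j=\lambda\dv(x_j/x_3),\qquad\text{where }\lambda=\frac{\alpha+qA}{q+1}.
\]
\end{lemma}

\begin{proof}
Put $x_3=1$. On $\Sigma$ we have $\Delta=\gamma=0$, and hence $d\Delta=d\gamma=0$. So the vectors $(v_jx_j^A)$ and $(v_j^{q^2}x_j^N)$ are both orthogonal to $(1,1,1)$ and to the nonzero vector $(dx_1/x_1,dx_2/x_2,0)$. They are therefore proportional, and
\[
\dv(v_j/v_3)=\theta\dv x_j,\qquad \theta=\frac{A-N}{q^2-1}=\frac{\alpha-A}{q+1}.
\]
For $E\in\{0,A,B\}$ the functions $r_{j,E}=v_jx_j^E/v_3$ satisfy $r_{1,E}+r_{2,E}=1$ and $\dv r_{j,E}=(\theta+E)\dv x_j$. As $\theta+A=\lambda$, we may take $r_j=r_{j,A}$.

Suppose that $\rho=(\theta+E)/\lambda$ is nonzero. Then $r_1$ and $r_{1,E}$ are nonconstant. Write $r_1=f^{2^i}$ and $r_{1,E}=\tilde f^{2^j}$ with $df,d\tilde f\ne0$, and write $2^{i-j}\rho=l/m$ in lowest terms. Both $\tilde f^m/f^l$ and $(\tilde f+1)^m/(f+1)^l$ are constant. Taking logarithmic derivatives, we see that $l$ and $m$ are odd and that
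\[
\frac{d\tilde f}{\tilde f}=\frac{df}{f},\qquad \frac{d\tilde f}{\tilde f+1}=\frac{df}{f+1}.
\]
Hence $\tilde f=f$ and $\rho=2^{j-i}$. Also $\rho$ is a $2$-adic integer. In all cases, then, $\rho\in\{0,1,2,4,\ldots\}$. Since $\alpha+qE=\lambda(1+q\rho)$, the triple is quadratic.
\end{proof}

\section{Two Warm-Up Cases}

\subsection{Pairs}

For coprime odd $a<b$, let $C_{a,b}\subset\PP^3$ be the curve $p_a=p_b=0$. It contains three trivial lines, on which the coordinates are equal in pairs. No other component lies in a plane $x_i=x_j$ or $x_i=0$. At a singular point all nonzero coordinates have the same $(b-a)$-th power, so there are finitely many singular points.

Gold and Kasami--Welch numbers give minimum distance $5$ for all large primes $n$. Theorem \ref{pairs} therefore follows from the Weil bound and the next result.

\begin{theorem}\label{paircurve}
The curve $C_{a,b}$ has a nontrivial component defined over $\F_2$, unless $a=1$ and $b$ is a Gold or Kasami--Welch number.
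\end{theorem}

\begin{proof}
For $a=1$ this is Theorem \ref{HMthm}. Let $a\ge3$, and write $m=b-a=q\ell$ with $q$ a power of $2$ and $\ell$ odd. We work on the smooth surface $p_a=0$. Removing the three concurrent trivial lines from $C_{a,b}$ leaves a curve $C$ with
\[
C^2=ab^2-6b+12-3a .
\]

Scale a singular point so that its nonzero coordinates are $\ell$-th roots of unity. Their $a$-th powers $w_i$ sum to zero and determine the point. Near the point, put $x_i^a=w_i(1+u_i)$ for these coordinates, with the last $u_i$ equal to $0$. Call the remaining coordinates $x_j$. The surface is $\sum w_iu_i=\sum x_j^a$, and on it $C_{a,b}$ has the equation
\begin{equation}\label{pairlocal}
\Phi=\sum_i w_i\bigl(u_i^q+u_i^{q+1}+O(u_i^{2q})\bigr)+\sum_j(x_j^a+x_j^b).
\end{equation}
There are three types of singular point.

\emph{(I) No zero coordinate.} There are at most $\ell^2$ such points. By Lemma \ref{nondeg} the multiplicity is $q$ or $q+1$, and some $\partial\Phi$ has an initial form of degree $q$ coprime to that of $\Phi$. By \eqref{polar}, $\iota_P\le q^2$ or $\iota_P\le q(q+1)$ accordingly. The point $(1,1,1,1)$ is an ordinary $(q+1)$-fold point lying on the three trivial lines, so it contributes at most $(q-2)(q-3)\le q^2$ to $\iota(C)$. When $q=2$ it is the only point of this type with multiplicity $3$.

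\emph{(II) One zero coordinate $x$.} There are at most $4(\ell-1)$ such points. In the coordinates $u=u_1$ and $x$, the derivative $\partial_x\Phi$ is $x^{a-1}$ times a unit. With $w=w_1/w_2\neq1$ we have
\[
\Phi(u,0)=w_1(1+w^{q-1})u^q+w_1(1+w^q)u^{q+1}+\cdots .
\]
So $\iota_P\le(a-1)(q+1)$. If $q=2$, the Newton polygon joins $u^2$ to $x^a$, and $\iota_P=0$.

\emph{(III) Two zero coordinates.} These are the six points like $(1,1,0,0)$. Each is an ordinary $a$-fold point on one trivial line, and contributes at most $(a-1)(a-2)$.

Put $\kappa=a^3-12a^2+27a-12$. Then $\kappa=-12$ for $a=3$, and $\kappa\ge-68$ for all odd $a\ge3$. If $q=2$ or $\ell=1$, then $\iota(C)\le m^2+6(a-1)(a-2)$, and so
\[
C^2-2\iota(C)\ge(a-2)m^2+(2a^2-6)m+\kappa>0 .
\]
Otherwise $m\ge12$, and $m\ge20$ when $a=3$. Now $\iota(C)\le\frac54m^2+5(a-1)m+6(a-1)(a-2)$, and so
\[
C^2-2\iota(C)\ge(a-\tfrac52)m^2+(2a^2-10a+4)m+\kappa>0 .
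\]
By Lemma \ref{bezout}, the Frobenius map fixes a component of $C$.
\end{proof}

\subsection{The Triples $(1,2^i+1,2^j+1)$}

These are the zero sets considered in \cite{HS}.

\begin{theorem}\label{gold}
Let $q,K\ge2$ be powers of $2$ with $K\ne q,q^2$. For the triple $(1,q+1,qK+1)$, the variety $X$ has nontrivial points over $\F_{2^n}$ for all large $n$.
\end{theorem}

\begin{proof}
Put $x_6=0$ and $x_5=x_1+\cdots+x_4$. The form $\langle x,y\rangle=\sum_{i\ne j}x_iy_j$ in four variables is alternating and nondegenerate. We obtain the curve
\[
Z:\quad\langle x^q,x\rangle=\langle x^{qK},x\rangle=0
\]
on the smooth surface $\langle x^q,x\rangle=0$ in $\PP^3$. It suffices to find a component of $Z$ over $\F_2$ that is not a line. A line, viewed as a two-dimensional space $M$, lies in $Z$ exactly when $M^q=M^\perp$ and $M^K=M$. Let $C$ be what remains of $Z$ after all lines are removed.

The singular points of $Z$ are its points $e$ over $\F_K$. Near $e$ we compute on the smooth surface $\langle x^{qK},x\rangle=0$, which does not affect the intersection multiplicities of components. Writing $x=e+\delta$, we find the local equation
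\[
\langle\delta,e^{1/q}\rangle^q+\langle\delta^q,\delta\rangle+O(\delta^{2q})=0,
\]
where $\delta$ runs over a complement of $e$ in $(e^q)^\perp$. If $e\in\PP^3(\F_{q^2})$, the first term vanishes and the second is nondegenerate. Then $e$ is an ordinary $(q+1)$-fold point.

Suppose $e\notin\PP^3(\F_{q^2})$, and let $M=\{e^q,e^{1/q}\}^\perp$. Write $\delta=y\delta_0+z\delta_1$ with $\delta_0\in M$. The first term is a nonzero multiple of $z^q$. If $\langle\delta_0^q,\delta_0\rangle\ne0$, there is one branch. If $\langle\delta_0^q,\delta_0\rangle=0$, then $M^q=M^\perp$. Hence $M^{q^2}=M$, so $M$ is spanned by $e$ and $e^{q^2}$, and $M$ lies in $Z$. Also $\langle\delta_0^q,\delta_1\rangle\ne0$, since $\delta_0^q$ is not proportional to $e^q$. After division by $z$ the Newton polygon joins $z^{q-1}$ to $y^q$. In both cases $C$ has one branch at $e$.

So components of $C$ meet only at points over $\F_K\cap\F_{q^2}$. Write $q=r^u$ and $K=r^v$ with $\gcd(u,v)=1$. Let $\nu$ be the number of these points on $Z$, and $L$ the number of lines in $Z$. For odd $v$ they are the points and isotropic lines of a symplectic space over $\F_r$, so
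\[
\nu=L=(r+1)(r^2+1).
\]
For even $v$ they are the points and lines of a Hermitian surface over $\F_{r^2}$, so
\[
\nu=(r^2+1)(r^3+1),\qquad L=(r+1)(r^3+1).
\]
In either case each point is on $r+1$ lines. With $D=\deg Z=(q+1)(qK+1)$ we get
\[
\iota(C)\le\nu(q-r)(q-r-1),\qquad C^2=(qK+1)(D-2L)-(q-1)L+r(r+1)\nu .
\]
We check that $C^2>2\iota(C)$.
\begin{itemize}
\item If $u=1$, then $v\ge3$ and $D\ge3L$. So $C^2>0=\iota(C)$.
\item If $u=2$, then $v$ is odd and $D/L\ge q-r+1$. So $C^2>(2q+1)(q-r-1)\nu$.
\item If $u\ge3$ and $v$ is odd, then $D/L\ge\frac35(2q+1)\ge q+2$. So $C^2>2q^2\nu$.
\item If $u\ge3$ and $v$ is even, then $L\le D/11$. So $C^2\ge\frac8{11}(r^3+1)q^2K^2>2q^2\nu$, because $K^2\ge\frac{16}5(r^2+1)$.
\end{itemize}
Lemma \ref{bezout} now gives the required component.
\end{proof}

\section{Main Result}

In this section $(a,b,c)$ is exceptional with $\gcd(a,b,c)=1$, and we keep the notation of Section \ref{planes}. We fix a field $\F=\F_{2^n}$ over which the code has minimum distance at least $7$. We take $n$ large enough for Proposition \ref{weil}, and for the Weil bound on the finitely many curves below, which depend only on $a,b,c$.

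\subsection{Preliminary Lemmata}

The first lemma lifts points from a degeneration of $X$. A related device is used for APN polynomials in \cite{AMR}.

\begin{lemma}\label{ab}
Let $Q$ be the largest power of $2$ dividing $b-a$. Then $b/a$ equals $Q+1$ or $Q^2-Q+1$. Moreover $b-a$, and hence $g$, is coprime to $2^n-1$.
\end{lemma}

\begin{proof}
We claim that there are no distinct $y_1,\ldots,y_4\in\F^*$ with $p_a(y)=p_b(y)=0$ and with the $y_i^{b-a}$ not all equal. Given such $y$, put
\[
x=\bigl(tY_1,\ldots,tY_4,\ (1+t^cp_c(Y))^{1/c},\ 1\bigr).
\]
Then $p_c(x)=0$, and $t^{-e}p_e(x)=p_e(Y)+O(t)$ for $e=a,b$. The Jacobian of $(p_a,p_b)$ has rank $2$ at $y$. Hensel's lemma gives a nontrivial smooth point of $X$ over $\F((t))$, contrary to Proposition \ref{weil}.

Let $h=\gcd(a,b)$. If $\zeta\in\F$ with $\zeta^h=1\ne\zeta$, then $(1,\zeta,y,\zeta y)$ violates the claim for general $y\in\F$. So $x\mapsto x^h$ permutes $\F$. By the claim, $C_{a/h,b/h}$ has no nontrivial component over $\F$. Theorem \ref{paircurve} gives $h=a$ and the stated values of $b/a$.

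By \eqref{pairlocal}, the tangent cone of $C_{1,b/a}$ at $(1,1,1,1)$ is $u_1^Qu_2+u_1u_2^Q$. If $\F\cap\F_Q\ne\F_2$, a nontrivial branch would be rational over $\F$, and so would its component. Hence $Q-1$ is coprime to $2^n-1$. Finally, $b-a$ divides $aQ(Q-1)$.
\end{proof}

In the next proof we find a component that is too large to have a conjugate. The group theory is Jordan's classical argument \cite[\S7.4]{DM}.

\begin{lemma}\label{arc}
Let $0<e<d$ be coprime. Suppose that the plane curve $\det(1,z^e,z^d)=0$ has no component over $\F$ apart from the lines $z_i=z_j$. Then $e=1$ or $e=d-1$, and $d$ is $6$ or a power of $2$.
\end{lemma}

\begin{proof}
Inverting the variables exchanges $e$ and $d-e$. Suppose first that $2\le e\le d-2$. We may assume that $d-e$ is odd. Let $\Gamma$ be the Galois group of $z^d+sz^e+t$ over $\overline{\F}_2(s,t)$. Two distinct roots have distinct $e$-th powers, so they determine $s$ and $t$. The pairs of distinct roots thus form an irreducible surface, and $\Gamma$ is doubly transitive.

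Call a set $J$ of roots a Jordan set if the subgroup fixing all other roots is transitive on $J$. At $t=0$ the polynomial has $d-e$ simple roots and an Eisenstein factor of degree $e$. The inertia group there gives a Jordan set of size $e$.

Choose a Jordan set $J$ as large as possible subject to $2\le|J|\le d-2$. Since $\Gamma$ is primitive, some translate $J'\ne J$ meets $J$, and $J\cup J'$ is a larger Jordan set. It follows that $2|J|>d-2$. So one orbit of $\Gamma$ contains more than half of all ordered triples of distinct roots. The Frobenius map preserves the sizes of orbits, so this orbit gives a component over $\F_2$, a contradiction.

We may now assume that $e=1$. Put $\phi(z)=(z^d+1)/(z+1)$. By hypothesis, the only absolutely irreducible factor of $\phi(z_1)+\phi(z_2)$ over $\F$ is $z_1+z_2$. By Cohen's theorem \cite{Cohen}, such a polynomial permutes infinitely many extensions of $\F$. As $\phi(0)=1$, we must have $\phi(1)=0$. On those fields $z^d$ and $z^{d-1}$ are then permutations too, and the set in Theorem \ref{SB} is a hyperoval.
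\end{proof}

\subsection{Quadratic Triples}

\begin{theorem}\label{quad}
If $(a,b,c)$ is quadratic, then it is of type (A), (B) or (C).
\end{theorem}

\begin{proof}
If the triple is $(1,q+1,qK+1)$, apply Theorem \ref{gold}. Otherwise
\[
h(a,b,c)=(q+1,\ qR+1,\ qK+1),
\]
where $2\le R<K$ are powers of $2$. Here $\alpha+qA=a$, so $\lambda=1/h$ in Lemma \ref{toric}.

Suppose that $K\ne R^2$. By Theorem \ref{Bor}, the curve $\det(\xi,\xi^R,\xi^K)=0$ has a component over $\F_2$ that is not a line. Its image under $x_j=\xi_j^h$ gives a component $\Sigma$ of $S$ over $\F_2$. If $\gamma$ vanished on $\Sigma$, the functions $r_j$ of Lemma \ref{toric} would be constant multiples of $\xi_j/\xi_3$. The relation $r_1+r_2=1$ would then be the equation of a line. So $\Sigma$ has an $\F$-point with $\gamma\ne0$. The unique component in Lemma \ref{branch} is defined over $\F$, contrary to Proposition \ref{weil}.

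Hence $K=R^2$. By Lemma \ref{ab}, $qR+1$ equals $(q+1)^2$ or $q^3+1$. Either way $R=q^2$, and we have type (C).
\end{proof}

\subsection{Triples that are Not Quadratic}

Now suppose that the triple is not quadratic. By Lemma \ref{toric}, $\gamma$ has finitely many zeros on $S$. By Lemma \ref{branch} and Proposition \ref{weil}, every $\F$-point of $S$ is one of them. Since $x\mapsto x^g$ permutes $\F$, the Weil bound shows that Lemma \ref{arc} applies to a translate of $\{0,A/g,B/g\}$. After a new choice of $\alpha$ we obtain
\begin{equation}\label{shape}
\{a,b,c\}=\{\alpha,\ \alpha+\beta,\ \alpha+d\beta\},\qquad\beta=\pm qg,\qquad d\in\{6\}\cup\{2,4,8,\ldots\}.
\end{equation}
When $d=2$ we arrange that $\beta>0$. In Lemma \ref{ab} we now have $Q=q$. Also $g$ is coprime to each exponent and divides $b-a$, so $g$ divides $q-1$.

\begin{lemma}\label{sing}
Suppose that $\beta\ne q$. Then each positive-dimensional component of the singular locus of $X$ is a curve. Divide the nonzero coordinates of its generic point into classes according to the value of $x_i^g$. Then $\sum x_i^\alpha=0$ on each class. The sizes of the classes are $(2,2,2)$, $(2,4)$, $(3,3)$, $(2,3)$ or $(2,2)$, and the last two occur only if $a>1$.
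\end{lemma}

\begin{proof}
At the generic point of the affine cone there is $\mu\ne0$ with $\sum_{e\in\{a,b,c\}}\mu_ex_i^{e-1}=0$ for all $i$. The ratios of the nonzero coordinates are not all constant. So there are at least two classes, and no $\mu_e$ is zero. In particular, no coordinate vanishes if $a=1$.

For $x_i\ne0$, the values $z_i=x_i^{\beta/q}$ are roots of a single trinomial $z^d+sz+t$. The coordinates are thus algebraic over $\overline{\F}_2(s,t)$. Hence $s,t$ are algebraically independent and the component is a curve.

The equation $p_\alpha=0$ reads $\sum c_jx_j^\alpha=0$, with one term for each class and constant $c_j$. Suppose that $c_1\ne0$. Let $\mathcal O$ be the ring of power series in $t$ over an algebraic closure of $\overline{\F}_2(s)$. As $d$ is even, the trinomial splits in $\mathcal O$. One root has valuation $1$ and the others are units. The trinomial is irreducible over $\overline{\F}_2(s,t)$, so we may take the first root to be $z_1$. The other $x_j$ are then units of $\mathcal O$, since $g$ is odd. So $x_1^\alpha\in\mathcal O$, and its valuation $\alpha q/\beta$ is a nonnegative integer. This forces $\beta=q$, a contradiction.

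Thus every $c_j$ is zero. In particular each class has at least two members, which leaves only the sizes listed.
\end{proof}

\begin{theorem}\label{big}
In \eqref{shape} we have $\beta=q$.
\end{theorem}

\begin{proof}
Suppose not. The threefold $p_a=p_b=0$ has finitely many singular points, so a general hyperplane cuts it in a smooth surface $Y$. By Lemma \ref{sing}, $X$ is a reduced surface. The hyperplane meets its singular curves transversally at general points. Let $C$ be the sum of the sections of the nontrivial components of $X$. By Proposition \ref{weil} and Lemma \ref{bezout},
\begin{equation}\label{want}
C^2\le2\iota(C).
\end{equation}
The trivial planes cut out $15$ lines on $Y$, each meeting six others. Therefore
\begin{equation}\label{Csq}
C^2=abc^2-30c-15(a+b)+135 .
\end{equation}

We now bound $\iota(C)$. The two coordinates in a class of size $2$ are equal, as $\gcd(\alpha,g)=1$. So curves of type $(2,2,2)$ come from components of $S$. They contribute nothing, by Lemma \ref{branch}.

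The other singular curves are lines. Near a general point of one, write $x_i^\alpha=w_iy_k^\alpha(1+u_i)$ for $i$ in the $k$-th class ($k=1,2$), with one $u_i$ in each class equal to $0$. The $w_i$ are $g$-th roots of unity, so they lie in $\F_q$, and they sum to zero on each class. Call the remaining coordinates $x_j$. Let $L_k=\sum w_iu_i$ and $G_k=\sum w_iu_i^{q+1}$, summed over the $k$-th class. For $e=\alpha+qE$,
\[
p_e=\sum_{k=1}^2y_k^e\bigl(L_k+E(L_k^q+G_k)+O(u^{2q})\bigr)+\sum_jx_j^e .
\]
Give $u_i$ the weight $1/(q+1)$ and $x_j$ the weight $1/a$. The equations $p_a=p_b=0$ express $L_1$ and $L_2$ as series of weight at least $1$ in the other variables. Choose $\mu$ with $\sum\mu_ey_k^e=0$ for $k=1,2$. Then $X$ is cut out by $\sum\mu_ep_e$, whose part of lowest weight is
\[
\kappa_1G_1+\kappa_2G_2+\mu_a\sum_jx_j^a\quad\text{on }L_1=L_2=0,\qquad\kappa_1\kappa_2\mu_a\ne0 .
\]
This involves two variables, which are local coordinates on $Y$. Lemma \ref{nondeg} and \eqref{polar} give the following table. Here $N_l$ counts the $l$-tuples of $g$-th roots of unity with sum zero, up to scaling.

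\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Number of lines & Lowest part & Bound for $\iota_P$\\
\hline
$(2,4)$ & $15N_4$ & squarefree of degree $q+1$ & $q(q+1)$\\
$(3,3)$ & $10N_3^2$ & $u^{q+1}+\tilde u^{q+1}$ & $q(q+1)$\\
$(2,3)$, $a>1$ & $60N_3$ & $u^{q+1}+x^a$ & $(a-1)(q+1)$\\
$(2,2)$, $a>1$ & $45$ & $x^a+\tilde x^a$ & $a(a-1)$\\
\hline
\end{tabular}
\end{center}

Put $m=qg$. We have $N_3\le g-1$, $N_4\le g^2$ and $(g-1)(q+1)\le m$. Hence
\[
2\iota(C)\le75m^2+120am+90a^2,
\]
and the last two terms may be omitted when $a=1$. We contradict \eqref{want} in three cases.

\emph{Case 1: $\beta<0$ and $a\ge3$.} Here $d\ge4$ and $b\ge3a$, so $c\ge a+4m$ and $c\ge3a+m$. Therefore
\[
2\iota(C)\le10(3a+m)^2+8(a+4m)^2\le18c^2 .
\]
But \eqref{Csq} gives $C^2>27c^2-60c>18c^2$.

\emph{Case 2: $\beta<0$ and $a=1$.} Now $b-1=(d-1)m$ is not a power of $2$, so $b\ge13$ by Lemma \ref{ab}. As $m<c/4$, we get $2\iota(C)<5c^2<13c^2-60c<C^2$.

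\emph{Case 3: $\beta>0$.} Then $g>1$ and $b-a=qg$. Lemma \ref{ab} gives $a=1$, $g=q-1$ and $q\ge4$. Thus $b\ge13$ and $c\ge2m+1\ge25$. Now $N_3^2\le N_4=q^2-3q+3$, so
\[
2\iota(C)\le50q(q+1)(q^2-3q+3)\le50m^2\le\tfrac{25}2(c-1)^2 .
\]
By \eqref{Csq}, $C^2\ge13c^2-30c-75$. This exceeds $\frac{25}2(c-1)^2$ for $c\ge25$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The listed triples are exceptional by Proposition \ref{families} and Section 6. For the converse, Theorem \ref{quad} allows us to assume that the triple is not quadratic. By Theorem \ref{big} it is $(\alpha,\alpha+q,\alpha+dq)$. Since $a$ divides $b$, we have $\alpha=1$. Since the triple is not quadratic, $d=6$. It remains to exclude $(1,q+1,6q+1)$ for $q\ge4$.

Substitute $x_i=1+tY_i$. The equations of $X$ become
\[
p_1(Y)=0,\qquad p_{q+1}(Y)=0,\qquad p_{2q+1}(Y)+O(t)=0 .
\]
If $q\ge4$, Theorem \ref{gold} with $K=2$ gives a nontrivial solution $y\in\F^6$ modulo $t$. Because $y$ is nontrivial and $p_1(y)=0$, it has at least three distinct coordinates. So the Jacobian $(1,y_i^q,y_i^{2q})$ has rank $3$. Hensel's lemma lifts $y$ to a nontrivial smooth point over $\F((t))$, contrary to Proposition \ref{weil}. Hence $q=2$, and the triple is $(1,3,13)$. \qed

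\section{The Sporadic Triple}

Zeng, Shan and Hu \cite{ZSH} proved that $\mathcal C_n(1,3,13)$ corrects three errors for odd $n\ge5$. We give a short proof, which shows the role of the exponent $6$ from Theorem \ref{SB}.

Let $e_j$ be the elementary symmetric functions of a point of $X$ over $\F_{2^n}$. The equations $p_1=p_3=0$ say that $e_1=e_3=0$. Newton's identities then read
\[
\sum_{j\ge1}p_jT^j=\frac{e_5T^5}{1+e_2T^2+e_4T^4+e_5T^5+e_6T^6},
\]
and so
\[
p_{13}=e_5\,(e_2^4+e_2^2e_4+e_4^2).
\]
If $e_5=0$, then $\prod(z+x_i)$ is a square and the point is trivial. Otherwise the second factor vanishes. For odd $n$ this forces $e_2=e_4=0$, so the $x_i$ are six distinct roots of $z^6+e_5z+e_6$. That is impossible, because the points $(1:z:z^6)$ lie on a hyperoval when $n$ is odd \cite{Segre}.

\end{document}
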